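\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{When Does Forward-Flux Sampling Converge? Matching Error Bounds and a Single-Run Confidence Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Many transitions in molecular systems are too infrequent to be seen in conventional simulations, and forward-flux sampling (FFS) is a standard tool for computing their rates. An FFS calculation can nevertheless be wrong by orders of magnitude while reporting a small error bar. Existing theory describes its variance, or gives conditions that are only sufficient for accuracy. Here, we bound the mean absolute error of the rate from above and from below in terms of one quantity, a truncated average of weighted committors along reactive trajectories. The bounds hold at finite sample size, for any Markovian dynamics and any order parameter, and include all correlations between milestones. Apart from a term of the size of the ordinary counting error, they match up to numerical constants for branched growth FFS, and also for direct FFS when the intermediate fluxes are accurate. They yield a necessary and sufficient condition for convergence, and a sharp threshold for the number of trials that can lie exponentially below the one inferred from the variance. We also show that a protocol that is accurate for the rate is accurate for the mechanism, and that adding trials can destroy a converged estimate. Finally, we derive a finite-sample lower confidence limit for the rate from the genealogy of a single calculation.
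\end{abstract}
\maketitle

\section{Introduction}

\noindent
Crystal nucleation, protein folding and the flipping of genetic switches all take far less time to complete than to begin. An unassisted simulation of such a process spends nearly all of its effort waiting in the initial basin $A$, and may never visit the target basin $B$. Forward-flux sampling (FFS), due to Allen, Frenkel and ten Wolde~\cite{AllenA}, avoids this wait by placing milestones along an order parameter (OP) and restarting trajectories from the configurations that reach each of them. It requires neither reversibility nor a known stationary distribution, and it is widely used for that reason~\cite{Hussain}.

The reliability of an FFS calculation is much harder to establish than its formal correctness. The customary error estimate~\cite{AllenB} treats different milestones as uncorrelated, although every configuration inherits the slow features of its ancestors. This inheritance matters in practice. In ice nucleation, for instance, the cage structure of a small nucleus affects whether it has descendants several milestones later~\cite{Ice}, and in hydrate nucleation, insufficient sampling of the basin lowers the computed rate by many orders of magnitude~\cite{Bi}. In their perspective on the method, Hussain and Haji-Akbari~\cite{Hussain} list two open problems of this kind. One is to determine what makes a calculation converge or fail. The other is to assess its accuracy, in the presence of multi-milestone correlations and precritical bottlenecks, when it is too expensive to be repeated.

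Partial answers can be found in the literature on multilevel splitting and sequential Monte Carlo, of which FFS is an instance. Most of them concern the variance. Its large-sample limit is known~\cite{DelMoral,ALEA}, and C\'erou, Del Moral and Guyader~\cite{CDG} obtained a finite-sample expansion, together with bounds under uniform regularity conditions. Glasserman \emph{et al.}~\cite{Glasserman} and Dean and Dupuis~\cite{Dean} studied how the variance grows as the event becomes rarer. C\'erou, Martel and Rousset~\cite{CMR} found its weak-noise exponent for a general OP, with the sample size sent to infinity first. The variance, however, can be dominated by outcomes that essentially never occur. Golowich \emph{et al.}~\cite{Golowich} recently avoided this difficulty by working with absolute deviations, and obtained finite-sample guarantees that tolerate heavy tails. Their conditions are sufficient ones, and the accompanying lower bounds refer to specially constructed problems.

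More is known about importance sampling, in which there is one stage and the samples are independent. Chatterjee and Diaconis~\cite{CD} showed that the required sample size is governed by a Kullback--Leibler divergence, and Block and Shetty~\cite{Block} characterized it through a truncated mean of the density ratio. As for single calculations, the variance can be estimated from the genealogy of the trajectories~\cite{ChanLai,LeeWhiteley,CHR}, but the resulting confidence intervals are justified only asymptotically. Lower confidence limits valid at finite sample size can be obtained from Markov's inequality~\cite{HQC}. Applied to the output of one run, that inequality certifies only one twentieth of the estimate at 95\% confidence, however large the run.

In this work, we address both problems at finite sample size. Our main result is a pair of upper and lower bounds on the error of FFS that apply to each individual system, and that are expressed through the same average over its reactive trajectories. We are not aware of an earlier lower bound of this kind for a multistage sampler. Our second result is a lower confidence limit that is always valid, is computed from one calculation, and approaches the estimate as that calculation converges.

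We fix the algorithm and the notation in Section~\ref{s:overview}. The error bounds are stated and derived in Section~\ref{s:error}, and the confidence limit in Section~\ref{s:conf}. Section~\ref{s:models} applies the theory to two solvable models, and Section~\ref{s:summary} discusses its limitations. All results are analytical.

\section{Overview of Forward-Flux Sampling}\label{s:overview}

\subsection{The Algorithm and Its Variants}\label{s:algorithm}

\noindent
Consider a stochastic Markovian dynamics, an order parameter $\lambda$, and milestones $\lambda_A\le\lambda_0<\cdots<\lambda_N=\lambda_B$, with $A=\{\lambda<\lambda_A\}$ and $B=\{\lambda\ge\lambda_B\}$. If the OP is inspected only at intervals, the dynamics is understood to be the chain of inspected configurations. We assume that every trajectory eventually enters $A$ or $B$. The committor $q(x)$ is the probability of reaching $B$ first from $x$.

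A calculation has $N+1$ stages. The trials of stage $0$ are $n_0$ independent and identically prepared basin runs of duration $T$. Each run stores the list $\xi$ of configurations at which it first crosses $\lambda_0$ after leaving $A$. This list has bounded length, may be empty, and may have arbitrarily correlated entries. A trial of stage $j\ge1$ starts from a configuration stored in stage $j-1$. It stores its first configuration with $\lambda\ge\lambda_j$, or fails if it enters $A$ before that. A trial that starts with $\lambda\ge\lambda_j$ succeeds immediately and stores its starting point. With this convention, which is familiar from splitting methods~\cite{Brehier}, jumpy OPs~\cite{jFFS} need no separate treatment.

The $N_j$ configurations stored in stage $j$ carry a common weight $w_j$, and the cumulative flux through $\lambda_j$ is estimated as $\hat\Phi_j=w_jN_j$. Here, $w_0=1/(n_0T)$, and each later stage follows one of two rules:
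\begin{enumerate}
\item[(i)] \emph{Random assignment.} Each of $n_j$ trials picks its starting point independently and uniformly, and $w_j=\hat\Phi_{j-1}/n_j$.
\item[(ii)] \emph{Fixed assignment.} Exactly $r_j\ge2$ trials start from each stored configuration, and $w_j=w_{j-1}/r_j$.
\end{enumerate}
\emph{Direct FFS} uses (i) with predetermined $n_j$, and \emph{branched growth FFS} (BG-FFS) uses (ii) with predetermined $r_j$. More generally, we allow the rule and its parameter to depend on $\F_{j-1}$, the record of all earlier stages. If a stage stores nothing, no further trials are run and the estimate is zero, while the weights remain defined by the same formulas. All such schemes have two properties. Given $\F_{j-1}$, the trials of stage $j$ are independent, and each stored configuration receives $w_{j-1}/w_j$ of them on average.

The exact cumulative fluxes and the rate are
\begin{equation}
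\Phi_j=\frac1T\,\E\sum_{x\in\xi}{\Pr}_x(\text{reach }\lambda_j\text{ before }A),\qquad k_{AB}=\Phi_N>0 .
\end{equation}
We measure accuracy through
\begin{equation}
Z_j=\hat\Phi_j/\Phi_j,\qquad \varepsilon_j=\E|Z_j-1| ,
\end{equation}
and write $\hat k_{AB}=\hat\Phi_N$, $Z=Z_N$ and $\varepsilon=\varepsilon_N$. We also set $\Phi_{-1}=1/T$ and $Z_{-1}=1$. Since $\E Z=1$ (Section~\ref{s:shares}), we have $\varepsilon=2\E(1-Z)_+$, so $\varepsilon\to0$ if and only if $Z\to1$ in probability.

Finally, the \emph{counting error} $\nu$ is defined by
\begin{equation}
\nu^2=\sum_j\frac1{n_j},
\end{equation}
where the sum runs over stage $0$ and the stages with random assignment. For an adaptive scheme, $\nu^2$ is any constant that this sum never exceeds. An ideal calculation with equal $n_j$ and transition probabilities of one half has a binomial error of order $\nu$.

\subsection{Reactive Trajectories and Variance Estimates}

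\noindent
The \emph{history} of a configuration $x_j$ stored in stage $j$ is $(\xi,x_0,\ldots,x_j)$, which records its basin run and its ancestors. The average of a function $\varphi$ of complete histories over the reactive ensemble is
\begin{equation}
\av{\varphi}=\frac{1}{Tk_{AB}}\,\E\sum_{x_0\in\xi}\varphi(\xi,x_0,\ldots,x_N)\,\one\{B\text{ is reached}\}.
\label{e:ensemble}
\end{equation}
Here, each entry of $\xi$ is continued afresh until it enters $A$ or $B$. Along a history, let $q_0=\sum_{x\in\xi}q(x)$ and $q_j=q(x_j)$ for $j\ge1$. Given constant reference weights $u_j\ge0$, not all zero, we define
\begin{equation}
s_j=\frac{u_jq_j}{k_{AB}},\qquad S=\sum_{j=0}^Ns_j .
\label{e:load}
\end{equation}
We call $S$ the \emph{load} of the history. The term $s_j$ is the fraction of the whole rate that would rest on one trial of weight $u_j$. The nominal weights are $\bar w_j=\Phi_{j-1}/n_j$ for direct FFS and $\bar w_j=w_j$ for BG-FFS, and we write $\bar s_j$ and $\bar S$ when $u_j=\bar w_j$.

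Two variance estimates for direct FFS will serve for comparison. With $p_j=\Phi_j/\Phi_{j-1}$, neglecting correlations between milestones gives~\cite{AllenB,Hussain}
\begin{equation}
V[Z]\approx\sum_{j=1}^N\left[\frac{1-p_j}{n_jp_j}+\frac{U_j}{N_{j-1}p_j^2}\right],
\label{e:uncorr}
\end{equation}
where $U_j$ is the variance of the probability of reaching $\lambda_j$ among configurations at $\lambda_{j-1}$. The central limit theorem~\cite{DelMoral,ALEA} retains the correlations, and in our notation its variance is $\av{\bar S}-\nu^2$. Neither expression is used in the proofs below.

\section{Two-Sided Bounds on the Error}\label{s:error}

\subsection{Main Result}

\noindent
The quantity that controls the error is the root $\theta=\theta[S]$ of
\begin{equation}
\av{\min(S,\theta)}=\theta^2,\qquad 0<\theta\le1 .
\label{e:theta}
\end{equation}
The function $t\mapsto\av{\min(S/t,1)}$ is continuous and nonincreasing, and it tends to one as $t\to0$. The root is therefore unique, and
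\begin{equation}
\theta[S]\le t\iff\av{\min(S/t,1)}\le t .
\label{e:test}
\end{equation}
It follows that $\theta[S]$ is nondecreasing in $S$. Applying Eq.~(\ref{e:test}) to $cS$ with $t=\sqrt c\,\theta[S]$ also gives
\begin{equation}
\theta[cS]\le\sqrt c\,\theta[S]\qquad(c\ge1).
\label{e:scale}
\end{equation}
If no load exceeds $\av S^{1/2}$, then $\theta=\av S^{1/2}$, which is the scale found in the central limit theorem. If a fraction of the reactive histories have loads above one and the rest have negligible loads, then $\theta$ is close to that fraction, no matter how large $\av S$ is.

\head{Theorem 1:} \emph{Consider any scheme of Section~\ref{s:algorithm} and any reference weights, and let $\G$ be the event that $w_j\ge u_j$ for all $j$.}
\begin{enumerate}
\item[(a)] \emph{If all $u_j>0$ and $\kappa=\E\max_j(w_j/u_j)$, then}
\begin{equation}
\varepsilon\le\tfrac{17}{8}\,\theta[\kappa S].
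\label{e:upper}
\end{equation}
\item[(b)] \emph{If $\Pr(\G)\ge\frac12$, then}
\begin{equation}
\theta[S]\le180\,\varepsilon+35\,\nu .
\label{e:lower}
\end{equation}
\item[(c)] \emph{For all $z,K>0$,}
\begin{equation}
\Pr(Z>z\text{ and }\G)\le\frac1K+\frac1z\av{\one\{\max\nolimits_js_j\le K\}} .
\label{e:collapse}
\end{equation}
\end{enumerate}
The constants do not depend on the system, the OP, the number of milestones or the number of trials. Parts (a) and (c) use truncation in the spirit of Refs.~\cite{CD,Golowich,LPP}, and part (b) is the principal new step. For a single stage, Eq.~(\ref{e:theta}) reduces, up to constants, to the criterion of Block and Shetty~\cite{Block}, and it is closely related to Klass's estimate of the mean absolute value of a sum of independent variables~\cite{Klass}.

\subsection{Consequences for the Classical Variants}

\head{Corollary 1 (Rate):} \emph{Let $\bar\theta=\theta[\bar S]$. Every BG-FFS calculation, and every direct FFS calculation with $\sum_{j<N}\varepsilon_j\le\frac12$, satisfies}
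\begin{equation}
\frac{\bar\theta}{255}\le\min(1,\varepsilon+\nu)\le5\,\bar\theta .
\label{e:match}
\end{equation}
\emph{Without that condition, direct FFS satisfies}
\begin{equation}
\varepsilon\le\tfrac{17}8\sqrt{\kappa_+}\,\bar\theta,\qquad
\bar\theta\le\sqrt{\kappa_-}\,(180\,\varepsilon+35\,\nu).
\label{e:direct}
\end{equation}
\emph{Here, $\kappa_+=\E\max(1,Z_0,\ldots,Z_{N-1})\le N+1$, and $\kappa_-\ge1$ is any number for which $\min_{j<N}Z_j\ge1/\kappa_-$ with probability at least one half.}

\medskip
This settles convergence for any sequence of calculations, even if the system changes along the sequence. For BG-FFS, $\varepsilon+\nu\to0$ if and only if $\bar\theta\to0$. For direct FFS with bounded $N$, let $\bar\theta_j$ be the value of $\bar\theta$ when $B$ is replaced by $\{\lambda\ge\lambda_j\}$. Applying the corollary to each $j$ gives
\begin{equation}
\nu+\max_j\varepsilon_j\to0\iff\max_j\bar\theta_j\to0 .
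\end{equation}
The term $\nu$ cannot be omitted in general, because trials that always succeed add load but no noise. Section~\ref{s:decoy} shows that $\kappa_-$ cannot be omitted either. The factor $\kappa_+$ can be removed by adapting the effort. Taking $u_0=w_0$ and $n_j=\lceil\hat\Phi_{j-1}/u_j\rceil$ gives $\kappa=1$ in Eq.~(\ref{e:upper}), with at most $1+\Phi_{j-1}/u_j$ trials in stage $j$ on average.

The proof of the lower bound also relates the rate to the mechanism. For a path observable $0\le\varphi\le1$, such as the indicator of a reaction channel, let $\hat\varphi$ be its mean over the computed reactive histories, with $\hat\varphi=0$ if there are none. For $0<\alpha<1$, define
\begin{equation}
\chi_\alpha=6\varepsilon/\alpha+7\nu .
\end{equation}

\head{Corollary 2 (Mechanism):} \emph{For any scheme with $\varepsilon\le\alpha$ and any such $\varphi$, with probability at least $1-4\alpha$,}
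\begin{equation}
|\hat\varphi-\av\varphi|\le2\varepsilon/\alpha+\chi_\alpha\sqrt{2\ln(1/\alpha)} .
\label{e:mech}
\end{equation}
A protocol with small counting error that reliably produces the correct rate thus also produces the correct probability of any specified channel.

\subsection{Derivation}

\subsubsection{Shares of the Rate}\label{s:shares}

\noindent
Let $\varphi\ge0$ be bounded. For a partial history $h$, let $q_\varphi(h)$ be the mean of $\varphi\,\one\{B\text{ is reached}\}$ over the continuations of $h$. For a trial $i$ of stage $j$, written $i\in j$, define
\begin{equation}
Y_i[\varphi]=\frac{w_j}{k_{AB}}\sum_{h\text{ stored by }i}q_\varphi(h),\qquad W_j[\varphi]=\sum_{i\in j}Y_i[\varphi].
\end{equation}
We call $\sigma_i=Y_i[1]$ the \emph{share} of the trial. It vanishes if the trial stores nothing, and otherwise equals $w_jq_j/k_{AB}$, where $q_j$ is the same for all histories through $i$. If $\varphi\le1$, then $Y_i[\varphi]\le\sigma_i$.

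By the Markov property, the mean of $q_\varphi$ over the outcomes of a trial started from $h$ is $q_\varphi(h)$, with failures counted as zero. Since $h$ receives $w_{j-1}/w_j$ trials on average,
\begin{equation}
\E\big[W_j[\varphi]\,\big|\,\F_{j-1}\big]=W_{j-1}[\varphi],\qquad W_{-1}[\varphi]:=\av\varphi .
\label{e:mart}
\end{equation}
The case $j=0$ is Eq.~(\ref{e:ensemble}). This is the standard martingale of sequential Monte Carlo~\cite{DelMoral}, and it is bounded because $\hat\Phi_j\le\hat\Phi_0$. We abbreviate $W_j=W_j[1]$. As $q=1$ in $B$, we have $W_N=Z$ and $W_N[\varphi]=Z\hat\varphi$. In particular $\E Z=1$, and likewise $\E Z_j=1$.

\subsubsection{The Upper Bound}

\head{Proof of Theorem 1(a):} Put $t=\theta[\kappa S]$, $\varphi=\one\{\kappa S\le t\}$, $M_j=W_j[\varphi]-\av\varphi$ and $\rho_j=\max_{l\le j}w_l/u_l$. The sequence $\rho_j$ is positive and nondecreasing, and $\rho_j$ is determined by $\F_{j-1}$. For $i\in j$,
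\[
Y_i[\varphi]^2\le\sigma_iY_i[\varphi]=\frac{w_j}{u_j}\,Y_i[s_j\varphi]\le\rho_j\,Y_i[s_j\varphi].
\]
Since the trials are conditionally independent,
\[
\E[M_j^2|\F_{j-1}]\le M_{j-1}^2+\rho_j\,\E\big[W_j[s_j\varphi]\,\big|\,\F_{j-1}\big].
\]
We divide by $\rho_j$, use $\rho_j\ge\rho_{j-1}$ and $M_{-1}=0$, and sum the expectations over $j$. By Eq.~(\ref{e:mart}), this gives $\E[M_N^2/\rho_N]\le\av{S\varphi}$. The Cauchy--Schwarz inequality then yields $\E|M_N|\le\av{\kappa S\varphi}^{1/2}$. (Dividing by an increasing predictable sequence is a classical device~\cite{Garsia}.)

Write $\av{\kappa S\varphi}=c^2t^2$ with $c\ge0$. Equation~(\ref{e:theta}) gives $\av{1-\varphi}=(1-c^2)t$. Since $Z-1=M_N+W_N[1-\varphi]-\av{1-\varphi}$,
\[
\varepsilon\le\E|M_N|+2\av{1-\varphi}\le(c+2-2c^2)\,t\le\tfrac{17}8\,t .\qquad\square
\]

\subsubsection{Three Estimates on Shares}

\noindent
The lower bound rests on the sum of squared shares, $C=\sum_i\sigma_i^2$, taken over all trials of all stages. We write $C_j$ for the same sum over stages $0,\ldots,j$. We first show that an accurate rate forces $C$ to be small. We then show that a small $C$ controls both the path averages and the genealogy.

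\head{Lemma 1:} \emph{If $\varepsilon\le\alpha$, then with probability at least $1-2\alpha$, both $|Z-1|\le\varepsilon/\alpha$ and $C\le\chi_\alpha^2$.}

\head{Proof:} For $i\in j$, let $\mu_i=\E[\sigma_i|\F_{j-1}]$. Reveal the trials one at a time, stage by stage, and let $X_m$ be the sum of the first $m$ differences $\sigma_i-\mu_i$, held constant after the last trial. This is a bounded martingale that equals $W_j-1$ at the end of stage $j$. Its final value is $Z-1$, so $\E|X_m|\le\varepsilon$ for all $m$.

We use two published inequalities, Doob's maximal inequality and Burkholder's weak-type inequality with the constant found by Cox~\cite{Cox}. For any real martingale with $X_0=0$ and $\sup_m\E|X_m|\le\varepsilon$, and any $b>0$, they state that
\[
\Pr\Big(\sup_m|X_m|>b\Big)\le\frac\varepsilon b,\qquad
\Pr\Big(\sum_m(X_m-X_{m-1})^2>b^2\Big)\le\frac{\sqrt e\,\varepsilon}{b}.
\]
With probability at least $1-2\alpha$, therefore, all $|W_j-1|\le\varepsilon/\alpha\le1$ and $\sum_i(\sigma_i-\mu_i)^2\le e\varepsilon^2/\alpha^2$.

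Consider this event. In stage $0$ and in a stage with random assignment, $\mu_i=W_{j-1}/n_j$, so $\sum_{i\in j}\mu_i^2\le4/n_j$. In a stage with fixed assignment,
\[
\sum_{i\in j}\mu_i^2=\frac1{r_j}\sum_{x\text{ stored in }j-1}\left[\frac{w_{j-1}q(x)}{k_{AB}}\right]^2\le\frac12\sum_{i\in j-1}\sigma_i^2 .
\]
Thus $\sum_i\mu_i^2\le4\nu^2+C/2$, and the triangle inequality gives $\sqrt C\le\sqrt e\,\varepsilon/\alpha+2\nu+\sqrt{C/2}$. Hence $\sqrt C\le(2+\sqrt2)(\sqrt e\,\varepsilon/\alpha+2\nu)\le\chi_\alpha$. $\square$

\head{Lemma 2:} \emph{For $0\le\varphi\le1$ and constants $\chi,\Lambda>0$,}
\[
\Pr\Big(C\le\chi^2\text{ and }W_N[\varphi]-\av\varphi>\chi\sqrt{2\Lambda}\Big)\le e^{-\Lambda}.
\]

\head{Proof:} For $a\ge0$, we have $e^{a-a^2/2}\le1+a$. Since $0\le Y_i[\varphi]\le\sigma_i$, conditional independence gives, for $\gamma>0$,
\[
\E\Big[\prod_{i\in j}e^{\gamma Y_i[\varphi]-\gamma^2\sigma_i^2/2}\,\Big|\,\F_{j-1}\Big]
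\le\prod_{i\in j}\Big(1+\gamma\,\E\big[Y_i[\varphi]\,\big|\,\F_{j-1}\big]\Big)\le e^{\gamma W_{j-1}[\varphi]} .
\]
Iterating over the stages yields $\E\exp\{\gamma(W_N[\varphi]-\av\varphi)-\gamma^2C/2\}\le1$. For $\gamma=\sqrt{2\Lambda}/\chi$, the exponent exceeds $\Lambda$ on the stated event, and Markov's inequality applies. $\square$

\medskip
For the third estimate, let $d_i$ be the total share of the last-stage trials that descend from trial $i$, with $d_i=\sigma_i$ if $i$ belongs to the last stage.

\head{Lemma 3:} \emph{For distinct trials $i_1,\ldots,i_r$ of stage $j$,}
\begin{equation}
\E[d_{i_1}\cdots d_{i_r}|\F_j]\le\sigma_{i_1}\cdots\sigma_{i_r}.
\label{e:family}
\end{equation}
\emph{Moreover, if random variables $v_i\ge0$ satisfy $\E[v_i|\F_j]\le\sigma_i^2$ for all $j$ and all $i\in j$, then for constants $\chi,\alpha>0$,}
\begin{equation}
\Pr\Big(C\le\chi^2\text{ and }\sum_iv_i>\chi^2/\alpha\Big)\le\alpha .
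\label{e:dom}
\end{equation}

\head{Proof:} For a trial $c$ of stage $l\ge j$, let $I_c^a$ indicate that $c$ is $i_a$ or descends from it, and put $W_l^a=\sum_{c\in l}\sigma_cI_c^a$. No trial belongs to two of these families, so the expansion of $\prod_aW_l^a$ contains only products over distinct trials. For $l>j$, these trials are conditionally independent, and
\[
\E\Big[\prod_aW_l^a\,\Big|\,\F_{l-1}\Big]
=\sum_{\text{distinct }c_1,\ldots,c_r}\ \prod_a\E[\sigma_{c_a}I^a_{c_a}|\F_{l-1}]
\le\prod_a\E[W_l^a|\F_{l-1}]=\prod_aW_{l-1}^a .
\]
The last equality is the argument for Eq.~(\ref{e:mart}), restricted to one family. Iterating from $l=N$ to $l=j+1$ proves Eq.~(\ref{e:family}).

For Eq.~(\ref{e:dom}), note that $C_j$ is determined by $\F_j$ and is nondecreasing in $j$. Consequently,
\[
\E\sum_j\one\{C_j\le\chi^2\}\sum_{i\in j}v_i\le\E\sum_j\one\{C_j\le\chi^2\}\sum_{i\in j}\sigma_i^2\le\chi^2 .
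\]
When $C\le\chi^2$, the sum on the left equals $\sum_iv_i$, and Markov's inequality completes the proof. $\square$

\subsubsection{The Lower Bounds}

\head{Proof of Theorem 1(b):} Since $\theta=\theta[S]\le1$, we may assume $\varepsilon\le1/6$. Put $\chi=\chi_{1/6}=36\varepsilon+7\nu$ and $\varphi=\min(S/\theta,1)$, so that $\av\varphi=\theta$. We apply Lemma~1 with $\alpha=1/6$ and Lemma~2 to $1-\varphi$ with $\Lambda=3$. We also apply Eq.~(\ref{e:dom}) with $\alpha=1/10$ and $v_i=\sigma_id_i$, which is permitted by Eq.~(\ref{e:family}) with $r=1$. Outside an event of probability at most $\frac13+e^{-3}+\frac1{10}<\frac12$,
\begin{equation}
Z\ge1-6\varepsilon,\qquad W_N[1-\varphi]\le1-\theta+\sqrt6\,\chi,\qquad\sum_i\sigma_id_i\le10\chi^2 .
\label{e:three}
\end{equation}
Since $\Pr(\G)\ge\frac12$, some outcome in $\G$ satisfies all three inequalities.

On $\G$, the term $s_j$ of a computed reactive history is at most the share of its ancestral trial in stage $j$. Summing over these histories with their final shares, and then over $j$, gives $W_N[S]\le\sum_i\sigma_id_i$. Hence $W_N[\varphi]\le10\chi^2/\theta$. Inserting these bounds into $Z=W_N[\varphi]+W_N[1-\varphi]$, we obtain
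\[
\theta\le6\varepsilon+\sqrt6\,\chi+\frac{10\chi^2}\theta\le3\chi+\frac{10\chi^2}\theta .
\]
This inequality contains no random quantities. It reads $(\theta-5\chi)(\theta+2\chi)\le0$, so $\theta\le5\chi$, which is Eq.~(\ref{e:lower}). $\square$

\head{Proof of Theorem 1(c):} By Doob's inequality, $\max_jW_j\le K$ except with probability at most $1/K$. When this holds, no share exceeds $K$. If $\G$ holds as well, every computed reactive history has $\max_js_j\le K$, so $Z=W_N[\one\{\max_js_j\le K\}]$. Equation~(\ref{e:mart}) and Markov's inequality give the second term. $\square$

\subsubsection{The Corollaries}

\head{Proof of Corollary 1:} In BG-FFS, $w_j=\bar w_j$, so Theorem~1 applies with $\kappa=1$ and $\Pr(\G)=1$. In direct FFS, $w_j/\bar w_j=Z_{j-1}$. Equation~(\ref{e:direct}) then follows from Eq.~(\ref{e:scale}), on taking $u_j=\bar w_j$ in part (a) and $u_j=\bar w_j/\kappa_-$ in part (b). Since $\E(Z_j-1)_+=\E(1-Z_j)_+=\varepsilon_j/2\le1$,
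\[
\kappa_+\le1+\tfrac12\sum_{j<N}\varepsilon_j\le N+1,\qquad
\Pr\Big(\min_{j<N}Z_j<\tfrac12\Big)\le\sum_{j<N}\varepsilon_j .
\]
If $\sum_{j<N}\varepsilon_j\le\frac12$, then $\kappa_+\le5/4$ and we may take $\kappa_-=2$. For both variants we thus have $\varepsilon\le2.4\,\bar\theta$ and $\bar\theta\le255\varepsilon+50\nu$.

It remains to bound $\nu$. In direct FFS, Eq.~(\ref{e:ensemble}) gives $\av{1/q_j}\le\Phi_{j-1}/k_{AB}$, or $\av{1/\bar s_j}\le n_j$. The Cauchy--Schwarz inequality gives $\nu^4\le\bar S\sum_j1/(n_j^2\bar s_j)$, and so $\av{1/\bar S}\le\nu^{-2}$. In BG-FFS, the same conclusion follows from $\bar S\ge\bar s_0$. By Jensen's inequality,
\[
\bar\theta=\av{\min(\bar S/\bar\theta,1)}\ge\av{\frac1{1+\bar\theta/\bar S}}\ge\frac1{1+\bar\theta/\nu^2}.
\]
Thus $\bar\theta+\bar\theta^2/\nu^2\ge1$, which implies $\min(1,\nu)\le2\bar\theta$. Together with $\bar\theta\le1$, these bounds give Eq.~(\ref{e:match}). $\square$

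\head{Proof of Corollary 2:} Apply Lemma~1, and apply Lemma~2 to both $\varphi$ and $1-\varphi$ with $\chi=\chi_\alpha$ and $\Lambda=\ln(1/\alpha)$. Since $W_N[\varphi]+W_N[1-\varphi]=Z$, we find $|W_N[\varphi]-\av\varphi|\le\varepsilon/\alpha+\chi_\alpha\sqrt{2\Lambda}$ with probability at least $1-4\alpha$. On the same event, $|\hat\varphi-W_N[\varphi]|\le|Z-1|\le\varepsilon/\alpha$. $\square$

\subsection{The Threshold for Convergence}

\noindent
For strong bottlenecks, the bounds locate a sharp transition. Consider direct FFS with $n_j=n$, for which
\begin{equation}
\bar s_j=\frac{e^{\ell_j}}n,\qquad\ell_j=\ln\frac{\Phi_{j-1}q_j}{k_{AB}} .
\end{equation}
Let the system depend on a large parameter $L$, such as an inverse temperature or a size.

\head{Corollary 3 (Threshold):} \emph{Suppose that $\ln(N+1)=o(L)$, that $(\ln n)/L\to m$, and that $\max_j\ell_j/L\to a$ in probability in the reactive ensemble. If $m>a$, then $\varepsilon\to0$. If $m<a$, then $\min_{j\le N}Z_j\to0$ in probability. If $m<a$ and $\ell_{j^*}/L\to a$ in probability for a particular stage $j^*$, then $\min(Z_{j^*-1},Z)\to0$ in probability.}

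\head{Proof:} For $m>a$, $(N+1)\bar S\le(N+1)^2e^{\max_j\ell_j}/n\to0$ in probability. Equation~(\ref{e:test}) gives $\theta[(N+1)\bar S]\to0$, and Eq.~(\ref{e:upper}) applies with $\kappa\le N+1$. For $m<a$, fix $0<z<1$ and take $u_j=z\bar w_j$. Then $\max_js_j\to\infty$ in probability, and Eq.~(\ref{e:collapse}) gives $\limsup\Pr(\min_jZ_j>z)\le1/K$ for every $K$. The last claim follows in the same way after setting $u_j=0$ for $j\ne j^*$. $\square$

\medskip
For $j\ge1$, the ratio $\Phi_jq/k_{AB}$ is the density of the reactive crossing points at $\lambda_j$ relative to all crossing points there. Hence $\av{\ell_j}=\ln(1/p_j)+D_j$, where $D_j$ is the Kullback--Leibler divergence between these two distributions. When the $\ell_j$ concentrate around their means, Corollary~3 says that about $e^{D_j}$ configurations are needed at the worst milestone. This is the FFS counterpart of the criterion of Chatterjee and Diaconis~\cite{CD}. The variance involves $\ln\av{e^{\ell_j}}$ in place of $\av{\ell_j}$, and can therefore overstate the requirement.

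\section{Confidence Limits from a Single Calculation}\label{s:conf}

\subsection{A Lower Limit from the Genealogy}

\noindent
The load involves committors, which are usually unknown. In the last stage, however, the committor equals one, and the quantities $d_i$ become observable up to the common factor $k_{AB}$. This allows Lemma~3 to be turned into an error bar.

Let $n_0\ge2$, let $f_i$ be the fraction of the configurations stored in $B$ that descend from basin run $i$, and put
\begin{equation}
g=\sum_{i=1}^{n_0}f_i^2,\qquad J=\lceil\log_2n_0\rceil,\qquad\Lambda=\ln\frac J\alpha,\qquad y=\frac32\sqrt{\Lambda g}.
\end{equation}
Here, $0<\alpha\le1/e$. For each $\gamma\in\{1,2,4,\ldots,2^{J-1}\}$, let $z_\gamma$ be the positive root of
\begin{equation}
\sum_{i=1}^{n_0}\ln(1+\gamma zf_i)=\gamma+\Lambda ,
\label{e:root}
\end{equation}
whose left side increases with $z$. Define $k_{\rm low}=\hat k_{AB}/\min_\gamma z_\gamma$, with $k_{\rm low}=0$ if no trajectory reaches $B$.

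\head{Theorem 2:} \emph{The following hold for every scheme of Section~\ref{s:algorithm} with $n_0\ge2$.}
\begin{enumerate}
\item[(a)] $\Pr(k_{AB}\ge k_{\rm low})\ge1-\alpha$.
\item[(b)] \emph{Whenever $y\le3/4$, we have $k_{\rm low}\ge(1-y)\,\hat k_{AB}$.}
\item[(c)] \emph{If $\varepsilon\le\alpha/2$, then $y\le3\chi_\alpha\sqrt{\Lambda/\alpha}$ with probability at least $1-3\alpha$.}
\end{enumerate}
Part (a) does not presume that the calculation has converged. By parts (b) and (c), at fixed $\alpha$ the relative distance of the limit below the estimate is at most of order $(\varepsilon+\nu)\sqrt{\Lambda}$, and $\Lambda$ grows only as $\ln\ln n_0$. For example, $n_0=1000$ and $\alpha=0.05$ give $y\approx3.45\sqrt g$. If 200 basin runs contributed equally, the rate would be certified to exceed $0.75\,\hat k_{AB}$, compared with $0.05\,\hat k_{AB}$ from Markov's inequality.

The statistic $g$ also underlies the variance estimators of Chan and Lai~\cite{ChanLai} and Lee and Whiteley~\cite{LeeWhiteley}, and the latter rests on an exact form of Eq.~(\ref{e:family}) for $r=2$. Products like the one used below are standard in confidence limits for independent observations~\cite{Betting}. The new point is that they remain valid for the families of one FFS calculation, even though these families compete for trials.

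\head{Proof of (a):} The basin runs are independent, and each has mean share $1/n_0$. By Eq.~(\ref{e:family}), any $r$ of them satisfy $\E[d_{i_1}\cdots d_{i_r}]\le n_0^{-r}$. Expanding the product gives
\[
\E\prod_{i=1}^{n_0}(1+\gamma d_i)\le(1+\gamma/n_0)^{n_0}\le e^\gamma .
\]
Since $d_i=Zf_i$, the event $Z>z_\gamma$ is the event that this product exceeds $e^{\gamma+\Lambda}$. Its probability is at most $e^{-\Lambda}=\alpha/J$, and we sum over the $J$ values of $\gamma$. $\square$

\head{Proof of (b):} Put $z=1/(1-y)$ and $\gamma_*=y(1-y)/g$. From $g\ge1/n_0$ we get $\gamma_*\le n_0/4$. From $\Lambda\ge1$ and $y\le3/4$ we get $\gamma_*=9\Lambda(1-y)/(4y)\ge3/4$. The largest power of two not exceeding $4\gamma_*/3$ is therefore an allowed value of $\gamma$, and $c=\gamma/\gamma_*$ lies in $[2/3,4/3]$. Using $\ln(1+a)\ge a-a^2/2$ for $a\ge0$,
\[
\sum_i\ln(1+\gamma zf_i)-\gamma\ge\gamma(z-1)-\tfrac12\gamma^2z^2g=\Big(c-\frac{c^2}2\Big)\frac{y^2}g\ge\frac{4y^2}{9g}=\Lambda .
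\]
Hence $z_\gamma\le z$. $\square$

\head{Proof of (c):} The children of a trial $i$ are the trials started from configurations that it stored. For $i\in j$ with $j<N$, let $v_i=\sum_{c\ne c'}d_cd_{c'}$, summed over ordered pairs of its children. In the last stage, let $v_i=\sigma_i^2$. Then $d_i^2=v_i+\sum_cd_c^2$, where $c$ runs over the children of $i$. Summing over the stages gives
\[
Z^2g=\sum_{i\in0}d_i^2=\sum_{\text{all }i}v_i .
\]
For $j<N$, Eq.~(\ref{e:family}) gives $\E[v_i|\F_{j+1}]\le\sum_{c\ne c'}\sigma_c\sigma_{c'}$. Given $\F_j$, distinct trials of stage $j+1$ are independent and the children of $i$ have mean total share $\sigma_i$, so $\E[v_i|\F_j]\le\sigma_i^2$. Lemma~1 and Eq.~(\ref{e:dom}) now show that $Z\ge\frac12$ and $Z^2g\le\chi_\alpha^2/\alpha$ with probability at least $1-3\alpha$. On that event, $\sqrt g\le2\chi_\alpha/\sqrt\alpha$. $\square$

\subsection{The Absence of an Upper Limit}

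\noindent
The one-sidedness of Theorem~2 is unavoidable, as a contamination argument of the Bahadur--Savage type~\cite{BS} shows. Suppose that a function $k_{\rm up}$ of the output satisfies $\Pr(k_{\rm up}\ge k_{AB})\ge1-\alpha$ for every system covered by Section~\ref{s:algorithm}. Given one such system, modify it so that each basin run, with probability $1/(2n_0)$, instead returns a single configuration in $B$. The modified rate is at least $1/(2n_0T)$. With probability at least one half, no run is affected, and the output then has its original distribution. The original system must therefore satisfy
\begin{equation}
\Pr\Big(k_{\rm up}<\frac1{2n_0T}\Big)\le2\alpha .
\end{equation}
Without further information about the system, the output of FFS can thus exclude only rates that would be visible in the basin runs alone. A bound on $\bar\theta$ is one form of such information.

\section{Applications to Solvable Models}\label{s:models}

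\noindent
In both models, $T=1$, every basin run stores one configuration, and direct FFS uses $n$ trials per stage.

\subsection{Inherited Structure}

\noindent
Suppose that a configuration at $\lambda_0$ carries $N$ independent fair bits, which the OP does not resolve and its descendants inherit. A trial in stage $j$ succeeds with probability $\pi_j=3/4$ if the $j$th bit is one, and $\pi_j=1/4$ otherwise. Every stage has $p_j=1/2$ and $U_j=1/16$. Equation~(\ref{e:uncorr}) then predicts a variance of order $N/n$, which suggests that $n\gg N$ is sufficient. The true variance satisfies
\[
V[Z]\ge V[W_0]=\frac{(5/4)^N-1}n ,
\]
which suggests that $n$ must exceed $e^{N\ln(5/4)}\approx e^{0.223N}$.

Neither suggestion is correct. In the reactive ensemble, the bits are independent and equal one with probability $3/4$. Moreover, $\ell_0=\sum_{l=1}^N\ln(2\pi_l)$, and $\ell_j=\ln2+\sum_{l>j}\ln(2\pi_l)$ for $j\ge1$. By the law of large numbers, both $\ell_0/N$ and $\max_j\ell_j/N$ converge in probability to
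\begin{equation}
a=\tfrac34\ln\tfrac32+\tfrac14\ln\tfrac12\approx0.131 .
\end{equation}
Corollary~3 applies with $L=N$ and $j^*=0$. For $n\approx e^{mN}$ with $0<m<a$, the ratio of the computed rate to the true one tends to zero, even though the variance predicted by Eq.~(\ref{e:uncorr}) is exponentially small. For $a<m<\ln(5/4)$, the rate converges, even though its true relative variance diverges exponentially.

\subsection{A Dead-End Channel}\label{s:decoy}

\noindent
Now let $N=5$ and $\delta=e^{-L}$. With probability $1-\delta^2$, a crossing of $\lambda_0$ belongs to a productive channel, in which each stage is passed with probability $\delta$. Otherwise, it belongs to a dead end, which always passes stages 1 to 4 and always fails stage 5. Then $k_{AB}=(1-\delta^2)\delta^5$ and $\Phi_j=(1-\delta^2)\delta^j+\delta^2$ for $0\le j\le4$. Along reactive histories, $\ell_0\to0$ and
\[
e^{\ell_j}=\frac1\delta+\frac{\delta^{2-j}}{1-\delta^2}\qquad(1\le j\le5),
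\]
so $a=3$ and $j^*=5$. For $n\approx e^{mL}$ and $L\to\infty$, three regimes arise:
\begin{enumerate}
\item[(i)] For $1<m<2$, the probability of sampling the dead end is at most $n\delta^2\to0$. If it is not sampled, the calculation is that of a system with the productive channel alone, for which $a=1$ and the rate is $\delta^5$. Hence $Z\to1$.
\item[(ii)] For $2<m<3$, first take $\lambda_4$ as the target. That problem has $a=2$, because $\Phi_4\ge\delta^2$ bounds every $e^{\ell_j}$ by $\delta^{-2}$, and the dead-end histories that dominate it have $e^{\ell_0}=1/\Phi_4$. Thus $Z_4\to1$. Corollary~3 for the full problem gives $\min(Z_4,Z)\to0$, and hence $Z\to0$.
\item[(iii)] For $m>3$, Corollary~3 gives $Z\to1$ again.
\end{enumerate}
All of these limits hold in probability. The accuracy of direct FFS is therefore not monotonic in the effort. An intermediate number of trials discovers the dead end, whose descendants then displace the productive configurations. In regime (i), $\varepsilon+\nu\to0$ while $\bar\theta\to1$, so the factor $\kappa_-$ in Eq.~(\ref{e:direct}) is necessary.

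\section{Summary and Future Outlook}\label{s:summary}

\noindent
We have shown that the error of FFS is governed by the loads of the reactive trajectories, through the truncated average in Eq.~(\ref{e:theta}). Correlated basin crossings, inherited structure and precritical bottlenecks all enter through this one quantity, which bounds the error from both sides. The same analysis shows that accuracy in the rate implies accuracy in the mechanism. It also provides a confidence limit whose only additional input is the basin run from which each reactive trajectory descends.

These results have several limitations. The constants in Theorem~1 have not been optimized, so the theorem determines the scale of the error and not its precise value. For direct FFS with inaccurate intermediate fluxes, the bounds are separated by the factors $\kappa_\pm$, and we have not determined whether the worst-case loss of $\sqrt{N+1}$ in the upper bound can be reduced. Our analysis concerns statistical error only, and does not cover imperfect equilibration of the basin or errors of the underlying model. It also requires the basin to be sampled by many independent runs, since the bounds are uninformative for a single long trajectory.

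Natural extensions include stages that stop after a prescribed number of successes, milestones placed during the calculation, and the Rosenbluth variant, none of which is covered here. It would also be useful to bound $\bar\theta$ from an approximate committor with controlled error. Combined with Theorem~1, such a bound would supply the upper confidence limit that the output of FFS cannot provide by itself.

\end{document}
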